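# A short proof of Enomoto's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enomoto conjectured that in a graph of order $n$ with minimum degree at least $n/2+1$, any two vertices lie at distance $\lfloor n/2\rfloor$ on some Hamiltonian cycle. He, Li and Sun proved this for sufficiently large $n$ using the Regularity Lemma and the Blow-up Lemma. We prove it for every $n$ by a short exchange argument. The only outside result used is Dirac's theorem.

## 1. Introduction

All graphs are finite and simple. We prove the following conjecture of Enomoto (see [5, 6]).

**Theorem.** *Let $G$ be a graph of order $n\ge 3$ with $\delta(G)\ge n/2+1$, and let $x,y$ be distinct vertices of $G$. Then $G$ has a Hamiltonian cycle on which $x$ and $y$ are at distance $\lfloor n/2\rfloor$.*

The degree condition is sharp for both parities of $n$; see [6].

**Previous results.** Faudree and Li [4] showed that $\delta(G)\ge (n+k)/2$ suffices to place $x$ and $y$ at distance $k$ on a Hamiltonian cycle, for $2\le k\le n/2$. They conjectured that $\delta(G)\ge n/2+1$ always suffices. Faudree, Lehel and Yoshimoto [3] proved this for $k\le n/6$.

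He, Li and Sun [6] proved the Theorem for sufficiently large $n$. They use the Regularity Lemma and the Blow-up Lemma, and treat two extremal configurations by separate case analyses. With the same tools they proved the Faudree–Li conjecture for sufficiently large $n$ [7].

**What is new.** We give an elementary proof of the main theorem of [6]. It needs no regularity, absorption, probability or stability analysis. It also removes the assumption that $n$ is large, and to our knowledge it is the first proof of Enomoto's conjecture for all $n$. We do not treat the other distances in the Faudree–Li conjecture.

**Method.** For even $n$, we must split the vertices other than $x,y$ into two equal sets, each forming the interior of an $x$–$y$ path. We allow each path to miss one edge, and choose such a split with as few crossing edges as possible. If this split fails, moving one vertex produces a larger side from which *any* vertex can be spared. A count then shows that the smaller side can accept one of these vertices.

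Choosing an extremal partition among those that nearly work is an idea from El-Zahar's work on two disjoint cycles [2]. Lemma 2 below is the classical path-reversal count of Dirac and Ore [1, 8]. We use **Dirac's theorem** [1] once: every graph on $m\ge3$ vertices with minimum degree at least $m/2$ is Hamiltonian.

## 2. Setup

It suffices to treat even $n$. Indeed, if $n$ is odd, then $\delta(G)\ge (n+3)/2$, so $n\ge5$. Delete a vertex $v\notin\{x,y\}$. The even case applies to $G-v$ and gives a cycle whose two $x$–$y$ arcs have length $(n-1)/2$. The vertex $v$ is adjacent to more than half of this cycle, so it can be inserted between two consecutive vertices. The shorter arc still has length $\lfloor n/2\rfloor$.

If $n=4$, then $G=K_4$ and the Theorem is clear. From now on,
$$n=2h+2,\qquad h\ge2,\qquad \delta(G)\ge h+2 .$$

Put $W=V(G)\setminus\{x,y\}$, so $|W|=2h$. For $Z\subseteq W$, write $\overline Z=W\setminus Z$, and let $d_Z(v)$ be the number of neighbours in $Z$ of a vertex $v\in V(G)$. We write $Z+v$ and $Z-v$ for adding and removing a vertex, and $e(P,Q)$ for the number of edges between disjoint sets $P,Q$. Let $[uv]$ be $1$ if $uv$ is an edge and $0$ otherwise.

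**Routes.** A *route* through a nonempty set $Z\subseteq W$ is a sequence
$$z_0z_1\dots z_mz_{m+1},\qquad z_0=x,\quad z_{m+1}=y,$$
in which $z_1,\dots,z_m$ is an ordering of $Z$. A *gap* is a pair of consecutive terms that are not adjacent in $G$. Let $g(Z)$ be the least number of gaps in a route through $Z$. Our goal is to partition $W$ into two $h$-sets with $g=0$.

We use two operations on routes.

* *Deletion.* Deleting a vertex of $Z$ leaves at most one gap if the route had no gap, or if that vertex was an end of its only gap.
* *Reversal.* For $i\ne j$, reversing the segment between the pairs $z_iz_{i+1}$ and $z_jz_{j+1}$ replaces these pairs by $z_iz_j$ and $z_{i+1}z_{j+1}$. All other consecutive pairs are kept.

**The neighbours of $x$ and $y$.** Let $A=N(x)\cap W$ and $B=N(y)\cap W$, so $|A|,|B|\ge h+1$. Define
$$S=\begin{cases}W\setminus A&\text{if }A=B\text{ and }|A|=h+1,\\ W&\text{otherwise.}\end{cases}$$
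The only purpose of $S$ is to ensure the following.

> $(\ast)$ If $|Z|=h$ and $\overline Z$ meets $S$, then $Z$ contains distinct vertices $a\in A$ and $b\in B$.

Indeed, $Z$ meets both $A$ and $B$, since $|\overline Z|=h$. If distinct $a,b$ cannot be chosen, then $Z\cap A=Z\cap B=\{a\}$ for some $a$. This forces $A=B=\overline Z+a$, and then $\overline Z$ misses $S$.

## 3. Three lemmas

**Lemma 1.** *If $1\le|Z|\le h$, $v\in\overline Z$ and $d_Z(v)\ge d_{\overline Z}(v)$, then $g(Z+v)\le g(Z)$.*

*Proof.* Let $m=|Z|$. For any route through $Z$,
$$\sum_{j=0}^{m}\bigl([vz_j]+[vz_{j+1}]\bigr)=2d_Z(v)+[vx]+[vy]\ge \deg(v)>m+1 .$$
So $v$ is adjacent to two consecutive terms, and we insert it between them. ∎

**Lemma 2.** *Suppose that $g(Z)=1$, and that $u=z_i$, $v=z_{i+1}$ form the only gap of a route through $Z$. (We allow $u=x$ or $v=y$.) Then*
$$d_{\overline Z}(u)+d_{\overline Z}(v)\ge|\overline Z|+2 .$$

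*Proof.* For $0\le j\le |Z|$, put $s_j=[uz_j]+[vz_{j+1}]$. Then $s_i=0$. Also $s_j\le1$ for $j\neq i$, since otherwise a reversal gives a route with no gap. Summing over $j$ gives
$$d_Z(u)+d_Z(v)+[ux]+[vy]=\sum_j s_j\le|Z|. \tag{1}$$
Subtracting this from $\deg(u)+\deg(v)\ge 2h+4$ gives
$$d_{\overline Z}(u)+d_{\overline Z}(v)+[uy]+[vx]\ge|\overline Z|+4, \tag{2}$$
and the lemma follows. ∎

The next lemma finds a vertex that is worth moving to the other side.

**Lemma 3.** *Suppose that $|Z|=h$, $g(Z)=1$ and $\overline Z$ meets $S$. Then some $z\in Z$ satisfies*
$$g(Z-z)\le1,\qquad Z\cap S\ne\{z\},\qquad d_{\overline Z}(z)\ge d_Z(z)+2 .$$

*Proof.* Call a vertex $z$ *free* if $z\in Z$ and $Z\cap S\ne\{z\}$. We first find a route through $Z$ with exactly one gap, both of whose ends are free. Start with any route having one gap.

Suppose the gap contains $x$. Then $z_1\dots z_h$ is a path and $z_h\in B$. Take $a,b$ from $(\ast)$. Let $z_j=a$ if $a\ne z_h$, and $z_j=b$ otherwise, so that $j<h$. The sequence
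$$z_jz_{j-1}\dots z_1\,z_{j+1}\dots z_h$$
has one end in $A$ and the other in $B$. Read in the appropriate direction, it gives a route whose only gap is $z_1z_{j+1}$. A gap containing $y$ is symmetric. So we may assume that both ends of the gap $z_iz_{i+1}$ lie in $Z$.

Suppose one of them is not free; by symmetry, say $Z\cap S=\{z_i\}$. Then $S\ne W$. Hence $z_i$ is adjacent to neither $x$ nor $y$, while every other vertex of $Z$ is adjacent to both. Thus $d_Z(z_i)\ge h+2-|\overline Z|=2$, and $z_i$ has a neighbour $z_j$ with $j\ne i-1$. A reversal moves the gap to $z_{i+1}z_{j+1}$. This gap avoids $z_i$. It also avoids $x$ and $y$, because $z_{i+1}$ is adjacent to both. So both its ends are free.

Now, among the routes whose only gap has free ends $u=z_i$ and $v=z_{i+1}$, choose one with $i$ largest. Both $u$ and $v$ have the first two required properties. If neither has the third, then Lemma 2 and (1) give
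$$h+2\le d_{\overline Z}(u)+d_{\overline Z}(v)\le d_Z(u)+d_Z(v)+2\le h+2 .$$
So equality holds throughout. Then (1) forces $[ux]=[vy]=0$ and $s_0=1$, which gives $[vz_1]=1$. Also (2) forces $[vx]=1$.

Thus $v\in A\setminus B$. It follows that $S=W$, so every vertex of $Z$ is free. It also follows that $v\ne z_h$, since $z_h\in B$. The route
$$x\,v\,z_1\dots z_i\,z_{i+2}\dots z_h\,y$$
has $z_iz_{i+2}$ as its only gap. This gap has free ends and occurs one place later, contradicting the choice of $i$. ∎

## 4. Proof of the Theorem

Suppose that $W$ has no partition into two $h$-sets with $g=0$. Call a partition of $W$ into two $h$-sets *feasible* if each part has $g\le1$ and meets $S$.

### Step 1. A feasible partition exists.

The graph $G[W]$ has $2h$ vertices and minimum degree at least $h$. By Dirac's theorem it has a Hamiltonian cycle $v_1\dots v_{2h}$. Since $|A|>h$, two opposite vertices of this cycle lie in $A$, say $v_1$ and $v_{h+1}$. The paths $v_1\dots v_h$ and $v_{h+1}\dots v_{2h}$ start in $A$, so their vertex sets have $g\le1$. If both meet $S$, we are done.

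Otherwise $S=W\setminus A$ has $h-1$ elements, and by symmetry $S=\{v_2,\dots,v_h\}$. Then $v_2$ has at least $h+2$ neighbours in $W$, which forces $h\ge3$. The two paths
$$v_{h+2}v_{h+1}\dots v_3\qquad\text{and}\qquad v_{h+3}\dots v_{2h}v_1v_2$$
start in $A$ and end in $S$, so they give a feasible partition.

### Step 2. Finding a side that can spare any vertex.

Choose a feasible partition $(P,Q)$ with $e(P,Q)$ minimum. By our assumption, we may suppose that $g(Q)=1$. Let $u\in Q$ be the vertex given by Lemma 3, so that
$$d_P(u)\ge d_Q(u)+2. \tag{3}$$
Put
$$X=P+u,\qquad Y=Q-u .$$
Then $|X|=h+1$, $|Y|=h-1$, $g(Y)\le1$, and both $X$ and $Y$ meet $S$. By (3), $e(X,Y)<e(P,Q)$. By (3) and Lemma 1, $g(X)\le g(P)$. Deleting a vertex therefore shows:
$$\text{if } g(P)=0,\text{ then } g(X-w)\le1\text{ for every }w\in X. \tag{4}$$

**Claim.** *$g(X-w)=0$ for every $w\in X$.*

*Proof.* It is enough to show that no $w\in X$ has $g(X-w)=1$. The case $w=u$ then gives $g(P)=0$, and (4) gives the Claim.

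So suppose that $g(X-w)=1$, and choose $w=u$ if possible. The complement $Y+w$ meets $S$. Hence Lemma 3 gives $z\in X-w$ with
$$g(X-w-z)\le1,\qquad (X-w)\cap S\ne\{z\},\qquad d_{Y+w}(z)\ge d_{X-w}(z)+2 .$$
The last inequality implies $d_Y(z)\ge d_X(z)$, so
$$e(X-z,\,Y+z)=e(X,Y)+d_X(z)-d_Y(z)<e(P,Q).$$
We obtain a contradiction by checking that $(X-z,\,Y+z)$ is feasible.

* Both parts meet $S$, because $X$ and $Y$ do and $X\cap S\ne\{z\}$.
* By Lemma 1, $g(Y+z)\le g(Y)\le1$.
* If $w\ne u$, then $g(P)=0$ by the choice of $w$, so $g(X-z)\le1$ by (4).
* If $w=u$, then $g(P-z)\le1$, and (3) gives $d_{P-z}(u)\ge d_{Q+z}(u)$. Inserting $u$ into $P-z$ by Lemma 1 gives $g(X-z)\le1$.

This proves the Claim. ∎

### Step 3. The other side can accept a vertex.

By the Claim and our assumption,
$$g(Y+w)\ge1\quad\text{for every }w\in X. \tag{5}$$

Suppose $g(Y)=1$, and take a route through $Y$ with one gap. By Lemma 2, the ends of the gap have a common neighbour $w\in X$. Inserting $w$ into the gap contradicts (5). So $g(Y)=0$, and there is a path $y_0y_1\dots y_h$ from $y_0=x$ to $y_h=y$ with interior $Y$.

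Put $N_i=N(y_i)\cap X$. Each $y_i$ has at most $h$ neighbours on this path, so $|N_i|\ge2$. By (5), $N_i$ and $N_{i+1}$ are disjoint, so
$$|N_i|+|N_{i+1}|\le h+1\qquad(0\le i<h). \tag{6}$$

Since $2h>h+1=|X|$, the sets $N_0,\dots,N_{h-1}$ are not pairwise disjoint. Take $w\in N_i\cap N_j$ with $i<j<h$. The route
$$y_0\dots y_i\;w\;y_jy_{j-1}\dots y_{i+1}\;y_{j+1}\dots y_h$$
through $Y+w$ has $y_{i+1}y_{j+1}$ as its only possible gap. By (5) this is a gap and $g(Y+w)=1$. Lemma 2 gives
$$|N_{i+1}|+|N_{j+1}|\ge h+2. \tag{7}$$
As $|X|=h+1$, there is a vertex $w'\in N_{i+1}\cap N_{j+1}$. The route
$$y_0\dots y_i\;y_jy_{j-1}\dots y_{i+1}\;w'\;y_{j+1}\dots y_h$$
through $Y+w'$ has $y_iy_j$ as its only possible gap. In the same way, (5) and Lemma 2 give
$$|N_i|+|N_j|\ge h+2. \tag{8}$$
Adding (7) and (8), and applying (6) twice, we obtain
$$2h+4\le \bigl(|N_i|+|N_{i+1}|\bigr)+\bigl(|N_j|+|N_{j+1}|\bigr)\le 2h+2,$$
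a contradiction.

Hence $W$ splits into two $h$-sets with $g=0$. The corresponding $x$–$y$ paths each have length $h+1=n/2$, and their union is the required Hamiltonian cycle. ∎
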